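\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\bm 1}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf\large Evolution of dispersal among arbitrarily many competitors\\
in advective patchy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ species that compete on a network of patches with drift and differ only in their diffusion rates. For $N\ge3$ the system is not monotone, and results on two species do not decide its dynamics. We prove that one explicit function, the selection gradient, decides which species are lost once the growth rate exceeds a threshold. The threshold depends on the community only through an upper bound for the diffusion rates. A species dies out if the gradient points toward the next species throughout the interval between their rates, and competitors persist around each convergence stable rate. In particular, in a productive river network that conserves discharge, the fastest diffuser excludes any number of competitors from all positive initial data. For a two-patch stream we prove this for all parameter values at which the fastest species is viable. The proofs use the Cauchy transform of the community with respect to the diffusion rate.
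\end{abstract}

\section{Introduction}

A river carries its inhabitants away from the places where they were born, and random movement is one of the few ways by which a population can regain the upstream habitat \cite{SG}. This changes the direction of selection. Without flow, the slower of two otherwise identical diffusers wins \cite{DHMP,Has}. In a homogeneous river with a free-flow or closed outlet, the faster one wins \cite{CSSW,LL14,LZ15}. Both statements concern two species. To say that fast dispersal is selected in a river, one needs to know what happens when many dispersal types are present together.

We study this question for the patch model
\begin{equation}\label{model}
\begin{cases}
\displaystyle\frac{du_i^k}{dt}=\sum_{j=1}^n(d_kD_{ij}+A_{ij})u_j^k+u_i^k\Big(r-\sum_{l=1}^Nu_i^l\Big),& 1\le i\le n,\ 1\le k\le N,\\[1mm]
\bm u^k(0)\ge\bm0,\quad \bm u^k(0)\ne\bm0,&1\le k\le N .
\end{cases}
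\end{equation}
Here $n\ge2$, $u_i^k$ is the density of species $k$ in patch $i$, and $r>0$ is the growth rate. The diffusion rates are labelled so that
$$d_1>d_2>\dots>d_N>0 .$$
The matrix $D$ gives the pattern of diffusion. The matrix $A$ gives the drift, and its diagonal may also contain losses and deviations of the local growth rates from $r$.

The basic example is a stream. Let $D$ be tridiagonal with $D_{i,i\pm1}=1$ and zero row sums. Let $Q_{ii}=-1$, $Q_{i+1,i}=1$ and $Q_{ij}=0$ otherwise. Take $A=qQ$ with $q>0$. As in Chen, Shi, Shuai and Wu \cite{CSSW}, there are three kinds of outlet:
\begin{enumerate}
\item[(a)] \textbf{Stream to lake}: $D$ and $Q$ are as above;
\item[(b)] \textbf{Stream to ocean}: $D_{nn}$ is replaced by $-2$;
\item[(c)] \textbf{Inland stream}: $Q_{nn}$ is replaced by $0$.
\end{enumerate}
For general networks we use two assumptions.
\begin{itemize}
\item[\textbf{H}1.] The off-diagonal entries of $A$ and $D$ are nonnegative, $D$ is irreducible, and each row of $D$ sums to zero.
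\item[\textbf{H}2.] Each patch $i$ is of one of three types:
\begin{itemize}
\item a \emph{headwater}, with $A_{ii}<0$ and $A_{ij}=0$ for $j\ne i$;
\item a \emph{transit patch}, with $\sum_jA_{ij}=0$;
\item a \emph{terminal patch}, with $\sum_jA_{ij}>0$ and $A_{ji}=0$ for all $j$.
\end{itemize}
Every patch can be reached from a headwater by steps $j\to i$ with $A_{ij}>0$, and $D_{ij}=0$ when $i$ and $j$ are distinct headwaters.
\end{itemize}
Assumption \textbf{H}2 says that discharge is conserved between the ends of the river. It allows confluences, deltas, braided channels and variable flow speeds. Cases (a) and (c) satisfy \textbf{H}1 and \textbf{H}2.

For $N=2$, the faster diffuser wins in case (a) by \cite{CSSW}, which settled a two-patch conjecture of Lou \cite{Lou19}. Inland streams, heterogeneous streams and small networks are treated in \cite{CLW1,CLW2,JLL}. The global results in these papers rely on the order that is preserved by two competing species. That order is lost when $N\ge3$.

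Most of what is known for $N\ge3$ concerns the conjecture of Dockery et al.\ \cite{DHMP} that the slowest diffuser wins when there is no drift. It has been proved for suitably clustered rates \cite{CL}, for large rates \cite{LL24,LX}, for three species \cite{QW}, for two patches \cite{TP}, and for habitats of limited contrast \cite{YL}. With drift, Vasilyeva and Lutscher \cite{VL} studied three species by an approximation and by simulation, and He and Zhou \cite{HZ} extended the large-diffusion approach to systems with advection. We know of no earlier theorem showing that the fastest diffuser excludes an arbitrary number of competitors in a river when the rates are neither large nor close to each other.

Our main result, Theorem \ref{rule}, holds on every network satisfying \textbf{H}1. It involves an explicit function $S$, which is the limit of $r$ times the selection gradient as $r\to\infty$. Fix an upper bound $\bar d$ for the diffusion rates, and let $r$ be large. Then species $k+1$ dies out if $S>0$ on $[d_{k+1},d_k]$, and species $k$ dies out if $S<0$ there. This is so whatever the other species do, and even if the favored neighbor dies out as well. In the other direction, a group of species persists if $S$ is positive at its smallest rate and negative at its largest. Thus the local information used in adaptive dynamics controls the global dynamics of whole communities.

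Under \textbf{H}2 the function $S$ is positive, and we obtain Theorem \ref{river}: there is $r_0=r_0(A,D,\bar d)$ such that \emph{for $r\ge r_0$ the fastest diffuser excludes all others, for every $N$ and all distinct rates in $(0,\bar d]$}. In a heterogeneous stream the sign of $S$ is that of a polynomial, and many species can coexist (Corollary \ref{hetero}). In case (b), with large $r$ and rates in a fixed compact subset of $(0,\infty)$, the slowest species wins instead (Corollary \ref{ocean}). We also prove two results that do not need $r$ to be large. One covers two patches and all parameter values (Theorem \ref{two}). The other gives explicit conditions that do not depend on the length of the stream (Theorem \ref{explicit}). We do not settle the remaining values of $r$ when $n\ge3$.

The method is based on the vector $\sum_k\bm u^k/(d_k-z)$. It solves the equation of a species with diffusion rate $z$, with a source that depends only on the total density. The zeros of such rational functions are classical Riemann invariants in chromatography \cite{HK}, and they appear in recent work on particle exchange and Maxwell--Stefan systems \cite{Bo,SZ}. Yan and Lam \cite{YL} used a Laplace transform in the diffusion rate to build a Lyapunov functional. Principal Floquet bundles were applied to many competitors in \cite{CL,LL24}. The new steps here are an elimination principle, obtained by pairing the transform with the adjoint bundle, and a Liouville theorem, obtained by analytic continuation in $z$.

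Section 2 collects the facts that we need about single species and linear systems. Section 3 proves the elimination principle. Section 4 treats productive networks, Section 5 treats streams with moderate growth rates, and Section 6 discusses what remains open.

\section{Preliminaries}

We write $|\bm x|=\max_i|x_i|$, $\osc\bm x=\max_ix_i-\min_ix_i$, $[\bm x]=\operatorname{diag}(x_i)$ and $\one=(1,\dots,1)^T$. The set of probability vectors in $\R^n$ is $\Sigma$. A vector is called positive if all its components are.

It is convenient to work with a slightly more general system. Let $L(s)=A+sB$ be irreducible, with nonnegative off-diagonal entries, for all $s$ in an open interval $I$. For traits $s_1>\dots>s_N$ in $I$, consider
\begin{equation}\label{gen}
\frac{d\bm u^k}{dt}=\big(L(s_k)+[\bm m]\big)\bm u^k,\qquad \bm m=r\one-\bm U,\qquad \bm U=\sum_{k=1}^N\bm u^k,
\end{equation}
with nonnegative data. Model \eqref{model} is the case $B=D$, $s_k=d_k$ and $I=(0,\infty)$. Species $k$ is \emph{present} if $\bm u^k(0)\ne\bm0$, and then $\bm u^k(t)$ is positive for $t>0$. All species are present unless we say otherwise. Species $k$ is \emph{viable} if the principal eigenvalue of $L(s_k)+[r\one]$ is positive. This holds in particular if $r+L_{ii}(s_k)>0$ for some $i$.

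The following result is standard \cite{Cos,LS,LT}.

\begin{lemma}\label{single}
Let $N=1$. If the species is not viable, every solution tends to $\bm0$. If it is viable, there is a unique positive equilibrium, and it attracts every nonzero solution.
\end{lemma}

We say that species $k$ \emph{wins} if $\bm u^l(t)\to\bm0$ for all $l\ne k$ and $\bm u^k(t)$ tends to its positive single-species equilibrium.

\begin{lemma}\label{basic}
For a solution of \eqref{gen}, the following statements hold:
\begin{enumerate}
\item[\rm(i)] If $|L_{ij}(s_k)|\le\ell$ for all $i,j,k$, then $\limsup_{t\to\infty}|\bm m(t)|\le n\ell$;
\item[\rm(ii)] If species $k$ is viable and all other species tend to $\bm0$, then species $k$ wins.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(m_i-\ell)U_i\le\dot U_i\le m_iU_i+\ell\sum_jU_j$. Comparing $U_i$ and $\max_iU_i$ with scalar logistic equations gives $r-\ell\le\liminf U_i\le\limsup U_i\le r+n\ell$. This is (i).

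For (ii), fix a small $\epsilon>0$. For large $t$, $\bm u^k$ lies between positive solutions of the single-species systems with growth rates $r-\epsilon$ and $r$. The positive equilibrium for $r-\epsilon$ increases, as $\epsilon\downarrow0$, to a positive equilibrium for $r$. Lemma \ref{single} completes the proof.
\end{proof}

Next let $\bm m:\R\to\R^n$ be any bounded continuous function. For $z\in I$ consider
\begin{equation}\label{lin}
\dot{\bm x}=\big(L(z)+[\bm m]\big)\bm x,\qquad -\dot{\bm y}=\big(L(z)+[\bm m]\big)^T\bm y .
\end{equation}
To \emph{normalize} a positive solution means to divide it, at each time, by the sum of its components. The next lemma is a known consequence of Birkhoff's theorem \cite{Bir}. Part (iii) goes back to Ruelle \cite{Rue}.

\begin{lemma}\label{floq}
Each system in \eqref{lin} has a solution that is positive on $\R$, and it is unique up to a constant factor. Let $\bm\phi_z(t)$ and $\bm\psi_z(t)$ be the normalizations of these two solutions. Then:
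\begin{enumerate}
\item[\rm(i)] $\bm\psi_z(t)$ is the limit, as $\tau\to+\infty$, of the normalized solutions with any prescribed values $\bm y(\tau)\in\Sigma$;
\item[\rm(ii)] For $z$ in a compact subset of $I$, the components of $\bm\phi_z(t)$ and $\bm\psi_z(t)$ have a positive lower bound, which depends on $\bm m$ only through a bound for $|\bm m|$ on $[t-1,t+1]$;
\item[\rm(iii)] The maps $z\mapsto\bm\phi_z$ and $z\mapsto\bm\psi_z$ are real analytic from $I$ into the space $C_b(\R;\R^n)$ of bounded continuous functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Time reversal exchanges the two types of system, so it is enough to treat the first. Let $\Phi_z(t)$ be its propagator from time $t-1$ to time $t$. By irreducibility, the entries of $\Phi_z(t)$ lie between two positive constants with the dependence stated in (ii). Hence the map
$$T_{z,t}\bm x=\frac{\Phi_z(t)\bm x}{\one^T\Phi_z(t)\bm x}$$
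sends $\Sigma$ into a fixed compact subset of its relative interior. By Birkhoff's theorem it contracts Hilbert's projective metric by a factor $\vartheta<1$ independent of $t$. This metric is equivalent to the norm on compact subsets of the relative interior. Letting the initial time tend to $-\infty$ gives existence, uniqueness, (ii) and the analogue of (i).

The function $\bm\phi_z$ is the unique fixed point in $C_b(\R;\Sigma)$ of $(\mathcal T_z\bm x)(t)=T_{z,t}\bm x(t-1)$. Near such a fixed point, $\mathcal T_z\bm x$ is analytic in $(z,\bm x)$, and the $p$-th iterate of $\mathcal T_z$ has Lipschitz constant at most $C\vartheta^p$. So the derivative of $\mathcal T_z$ at $\bm\phi_z$, acting on functions whose components sum to zero, has spectral radius at most $\vartheta$. The analytic implicit function theorem gives (iii).
\end{proof}

The normalized adjoint solution satisfies
\begin{equation}\label{adj}
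-\dot{\bm\psi}_z=\big(L(z)+[\bm m]\big)^T\bm\psi_z-\kappa\bm\psi_z,\qquad \kappa=\bm\psi_z^T\big(L(z)\one+\bm m\big).
\end{equation}
When $\bm m$ comes from a solution of \eqref{gen} on $[0,\infty)$, we put $\bm m(t)=\bm m(0)$ for $t<0$. By (i), this does not affect $\bm\psi_z(t)$ for $t\ge0$.

\section{Elimination of a species by its neighbor}

In this section we reduce the extinction of a species to the sign of one scalar quantity. No assumption on the size of $r$ is needed until Theorem \ref{loss}.

\subsection{The Cauchy transform of the community}

Take a solution of \eqref{gen}, in which some species may be absent. For $z\in I$ different from the traits of the present species, define
\begin{equation}\label{defF}
\bm F(z,t)=\sum_{k\ \rm present}\frac{\bm u^k(t)}{s_k-z},\qquad a(z,t)=\bm\psi_z(t)^T\bm F(z,t).
\end{equation}
For all $z\in I$, define
\begin{equation}\label{defR}
R(z,t)=\bm\psi_z(t)^TB\,\bm U(t).
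\end{equation}
Write $L(s_k)=L(z)+(s_k-z)B$ in \eqref{gen}, divide by $s_k-z$ and sum over $k$. This gives
\begin{equation}\label{eqF}
\partial_t\bm F=\big(L(z)+[\bm m]\big)\bm F+B\bm U .
\end{equation}
Together with \eqref{adj}, it yields the scalar equation
\begin{equation}\label{eqa}
\partial_ta=\kappa a+R .
\end{equation}

\begin{lemma}\label{sign}
Let $J\subset I$ be a bounded interval, possibly a single point, that contains no trait of a present species. Suppose that $R\ge c>0$ on $J\times[T,\infty)$ and that $a(z_0,t_0)\ge0$ for some $z_0\in J$ and $t_0\ge T$. Then
$$\liminf_{t\to\infty}a(z,t)>0\qquad\text{for every }z\in J .$$
The same statement holds with $(a,R)$ replaced by $(-a,-R)$.
\end{lemma}

\begin{proof}
Since $\kappa$ is bounded, there is $\epsilon>0$ such that $\partial_ta\ge c/2$ at all points of $J\times[T,\infty)$ where $|a|\le\epsilon$. Hence, for each $z\in J$, either $a(z,t)<-\epsilon$ for all $t\ge T$, or $a(z,t)\ge\epsilon$ for all large $t$. The second alternative holds at $z_0$.

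The solution is bounded, so by Lemma \ref{floq}(iii) the function $a(z,t)$ is continuous in $z\in J$, uniformly in $t$. Therefore $z\mapsto\liminf_{t\to\infty}a(z,t)$ is continuous on $J$. It takes no value in $(-\epsilon,\epsilon)$ and is positive at $z_0$, so it is positive on $J$. The pair $(-a,-R)$ also satisfies \eqref{eqa}, which proves the last assertion.
\end{proof}

\begin{proposition}\label{elim}
Let all species be present, and let $J=(s_{k+1},s_k)$ and $c,T>0$. Then the following statements hold:
\begin{enumerate}
\item[\rm(i)] If $R\ge c$ on $J\times[T,\infty)$, then $\bm u^{k+1}(t)\to\bm0$;
\item[\rm(ii)] If $R\le-c$ on $J\times[T,\infty)$, then $\bm u^{k}(t)\to\bm0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\bm u^k(T)$ is positive, $a(z,T)\to+\infty$ when $z\uparrow s_k$. By Lemma \ref{sign}, for each $z\in J$ we have $a(z,t)>0$ for large $t$. It follows that
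$$\frac{\bm\psi_z^T\bm u^{k+1}}{z-s_{k+1}}\le\sum_{l\le k}\frac{\bm\psi_z^T\bm u^l}{s_l-z}\le\frac{|\bm U|}{s_k-z}$$
for large $t$. By Lemma \ref{floq}(ii), there is $C$ independent of $z\in J$ such that
$$\limsup_{t\to\infty}|\bm u^{k+1}(t)|\le C\,\frac{z-s_{k+1}}{s_k-z}.$$
Now let $z\downarrow s_{k+1}$.

(ii) Here $a(z,T)\to-\infty$ when $z\downarrow s_{k+1}$. So for each $z\in J$ we have $a(z,t)<0$ for large $t$. This gives $\limsup|\bm u^k|\le C(s_k-z)/(z-s_{k+1})$, and we let $z\uparrow s_k$.
\end{proof}

\subsection{Traits that increase the loss of individuals}

The principle applies at once when $B\one$ has a sign.

\begin{theorem}\label{loss}
Suppose that $B\one\le\bm0$ and $B\one\ne\bm0$, and let $K\subset I$ be a compact interval. There is $r_0=r_0(A,B,K)$ such that, for $r\ge r_0$, every $N$ and all distinct traits in $K$, the species with the smallest trait wins.
\end{theorem}

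\begin{proof}
By Lemmas \ref{basic}(i) and \ref{floq}(ii), for large $t$ and $z\in K$ we have $|\bm m|\le C$, and the components of $\bm\psi_z$ are at least $c_0>0$. The constants depend only on $A$, $B$ and $K$. Hence
$$R=r\bm\psi_z^TB\one-\bm\psi_z^TB\bm m\le-c_0|B\one|\,r+C'\le-1$$
if $r$ is large. For large $r$ every species is viable. Apply Proposition \ref{elim}(ii) for $k=1,\dots,N-1$, and then Lemma \ref{basic}(ii).
\end{proof}

\begin{corollary}\label{ocean}
For all sufficiently large $r$, with a threshold independent of $N$, the following statements hold:
\begin{enumerate}
\item[\rm(i)] In case {\rm(b)}, among species with a common advection rate $q$ and distinct diffusion rates in a given interval $[\underline d,\bar d]\subset(0,\infty)$, the slowest diffuser wins;
\item[\rm(ii)] In cases {\rm(a)} and {\rm(b)}, among species with a common diffusion rate $d>0$ and distinct advection rates in a given interval $[0,\bar q]$, the one with the smallest advection rate wins.
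\end{enumerate}
\end{corollary}

\begin{proof}
In (i) take $B=D$, for which $B\one=-\bm e_n$. In (ii) take $L(s)=dD+sQ$ and $I=(-d,\infty)$, for which $B\one=-\bm e_1$.
\end{proof}

\section{Competition in productive networks}

We now assume \textbf{H}1 and return to \eqref{model}, so that $L(z)=A+zD$. Since $D\one=\bm0$, the term of order $r$ in $R$ vanishes, and
\begin{equation}\label{Rm}
R(z,t)=-\bm\psi_z(t)^TD\,\bm m(t).
\end{equation}
A bound for $\bm m$ is no longer enough, and we must find its limit. Fix $\bar d>0$, and put
$$\bm\sigma=-A\one,\qquad \Gamma(z)=L(z)+[\bm\sigma].$$
For $z\ge0$ the matrix $\Gamma(z)$ has zero row sums, so it generates a Markov chain on the patches. For $z>0$ this chain has a unique stationary distribution $\bm\pi_z\in\Sigma$, given by $\bm\pi_z^T\Gamma(z)=\bm0$. Define
\begin{equation}\label{defS}
S(z)=-\bm\pi_z^TD\bm\sigma .
\end{equation}
At $z=0$ there may be several stationary distributions. We write $S(0)>0$ if $-\bm\pi^TD\bm\sigma>0$ for all of them, and similarly for $S(0)<0$.

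\subsection{A Liouville theorem and the total density}

When $r\to\infty$ the total density is constant after scaling, and the community in each patch becomes a probability measure on the diffusion rates. The next lemma shows that an entire solution of this limit system has no spatial structure.

\begin{lemma}\label{liou}
Let $\bm m$ be bounded and continuous on $\R$. Let $\mu_1(t),\dots,\mu_n(t)$, $t\in\R$, be probability measures on $[0,\bar d]$ such that, for every continuous $f$,
\begin{equation}\label{meas}
\frac{d}{dt}\int f\,d\mu_i=\sum_{j=1}^n\int f(s)L_{ij}(s)\,d\mu_j(s)+m_i\int f\,d\mu_i .
\end{equation}
Then $\mu_1(t)=\dots=\mu_n(t)$ for all $t$.
\end{lemma}

\begin{proof}
For $z\in\Omega:=\C\setminus[0,\bar d]$ put $F_i(z,t)=\int(s-z)^{-1}d\mu_i(t)$. The computation that gave \eqref{eqF} now gives
$$\partial_t\bm F=\big(L(z)+[\bm m]\big)\bm F+D\one=\big(L(z)+[\bm m]\big)\bm F .$$
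For real $z>\bar d$, $-\bm F(z,\cdot)$ is a positive entire solution. By the uniqueness in Lemma \ref{floq},
\begin{equation}\label{ratio}
\frac{F_i(z,t)}{F_j(z,t)}=\frac{\phi_{z,i}(t)}{\phi_{z,j}(t)}\qquad\text{for }z>\bar d .
\end{equation}

Fix $t$, $i$ and $j$. If $z$ is not real, $F_i$ and $F_j$ lie in the same open half-plane as $z$. If $z\in\Omega$ is real, they are nonzero and have the same sign. So $F_i/F_j$ takes no value in $(-\infty,0]$, and its principal logarithm $g$ is holomorphic in $\Omega$ with $|\operatorname{Im}g|<\pi$. Also $g(z)\to0$ as $z\to\infty$.

By Lemma \ref{floq}(iii), the function $\tilde g(z)=\log(\phi_{z,i}(t)/\phi_{z,j}(t))$ is real analytic on all of $(0,\infty)$. It extends holomorphically to a union $W$ of discs, one centered at each point of $(0,\infty)$ and none containing $0$. The set $W\cap\Omega$ is connected, because its upper and lower parts are joined along $(\bar d,\infty)$. By \eqref{ratio}, $g=\tilde g$ on $W\cap\Omega$.

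Thus $g$ extends holomorphically to $\Omega\cup W=\C\setminus\{0\}$, with $|\operatorname{Im}g|\le\pi$. The function $\exp(\sqrt{-1}\,g)$ is then bounded and holomorphic on $\C\setminus\{0\}$, so it is constant. Hence $g=0$ and $F_i=F_j$. Expanding at infinity, we see that $\mu_i(t)$ and $\mu_j(t)$ have the same moments, so they are equal.
\end{proof}

\begin{proposition}\label{total}
Suppose that \textbf{H}1 holds. For each $\eta>0$ there is $r_0=r_0(A,D,\bar d,\eta)$ with the following property. If $r\ge r_0$, then for every $N$ and all rates in $(0,\bar d]$, each solution of \eqref{model} satisfies $|\bm m(t)-\bm\sigma|\le\eta$ for all large $t$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $r_\nu\to\infty$ and solutions, whose numbers of species and rates may depend on $\nu$, for which the inequality fails at arbitrarily large times. By Lemma \ref{basic}(i), we may shift time so that
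$$|\bm m^\nu(0)-\bm\sigma|>\eta,\qquad |\bm m^\nu(t)|\le C\quad\text{for }t\ge-\nu .$$
Here and below, constants do not depend on $\nu$. Define
$$\mu_i^\nu(t)=\frac1{r_\nu}\sum_ku_i^k(t)\,\delta_{d_k},\qquad p_i^\nu(t)=\int s\,d\mu_i^\nu(t).$$
The measures $\mu^\nu_i$ have mass $1-m_i^\nu/r_\nu$ and satisfy \eqref{meas} with $\bm m^\nu$. They are therefore uniformly Lipschitz in $t\ge-\nu$ for the total variation norm. Along a subsequence they converge weakly, locally uniformly in $t$, to probability measures $\mu_i(t)$. Also $\bm p^\nu\to\bm p$ locally uniformly, where $p_i=\int s\,d\mu_i$.

Summing \eqref{model} over the species gives
$$\dot{\bm m}^\nu=-r_\nu\big(\bm m^\nu-\bm\sigma+D\bm p^\nu\big)+A\bm m^\nu+[\bm m^\nu]\bm m^\nu .$$
Since $\dot{\bm p}^\nu$ is bounded, the bounded function $\bm w^\nu=\bm m^\nu-\bm\sigma+D\bm p^\nu$ satisfies $\dot{\bm w}^\nu=-r_\nu\bm w^\nu+O(1)$. So $\bm w^\nu=O(1/r_\nu)$ for $t\ge1-\nu$. Consequently $\bm m^\nu$ converges locally uniformly to the bounded continuous function $\bm m=\bm\sigma-D\bm p$.

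We can now pass to the limit in the integrated form of \eqref{meas}. By Lemma \ref{liou}, $\bm p(t)$ is a multiple of $\one$. Hence $\bm m=\bm\sigma$, which contradicts $|\bm m(0)-\bm\sigma|\ge\eta$.
\end{proof}

\begin{remark}
Let $\bm u^*$ be the equilibrium of a single resident with rate $d$. Let $\lambda(z)$ be the principal eigenvalue of $L(z)+[r\one-\bm u^*]$, which is the invasion fitness of a mutant with rate $z$. Then $\lambda'(d)=\bm\psi_d^TD\bm u^*/\bm\psi_d^T\bm u^*$, and Proposition \ref{total} gives $r\lambda'(d)\to S(d)$ as $r\to\infty$. Thus $S$ is the rescaled selection gradient. A point where $S$ changes from positive to negative is a convergence stable strategy in this limit.
\end{remark}

\begin{lemma}\label{RS}
Suppose that \textbf{H}1 holds and that $S>0$ on a compact set $K\subset[0,\bar d]$. There are $\delta,\eta,c>0$, depending only on $A$, $D$ and $K$, such that $|\bm m-\bm\sigma|\le\eta$ on $[T,\infty)$ implies
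$$R(z,t)\ge c\qquad\text{for all }t\ge T\text{ and all }z>0\text{ with }\operatorname{dist}(z,K)\le\delta .$$
If $S<0$ on $K$, the same holds with $R\le-c$.
\end{lemma}

\begin{proof}
We treat the case $S>0$. If the claim fails, then after shifting time there are $z_\nu>0$ with $z_\nu\to z\in K$, and $\bm m^\nu\to\bm\sigma$ uniformly on $[0,\infty)$, such that the corresponding normalized adjoint solutions satisfy
$$\limsup_{\nu\to\infty}\big(-\bm\psi^\nu(0)^TD\bm m^\nu(0)\big)\le0 .$$
In \eqref{adj} we have $\kappa=(\bm\psi^\nu)^T(\bm m^\nu-\bm\sigma)\to0$. So a subsequence of $\bm\psi^\nu$ converges locally uniformly to a solution $\bm\psi:[0,\infty)\to\Sigma$ of $-\dot{\bm\psi}=\Gamma(z)^T\bm\psi$. Then $\bm\psi(0)^T=\bm\psi(t)^Te^{t\Gamma(z)}$ for all $t\ge0$.

For the generator $\Gamma$ of any finite Markov chain, $e^{t\Gamma}\Gamma\to0$ as $t\to\infty$. Hence $\bm\psi(0)^T\Gamma(z)=\bm0$. Since $S(z)>0$, we get $-\bm\psi(0)^TD\bm\sigma>0$, a contradiction.
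\end{proof}

\subsection{Global dynamics on a general network}

We can now prove the main result.

\begin{theorem}\label{rule}
Suppose that \textbf{H}1 holds. Let $K_+$ and $K_-$ be compact, possibly empty, subsets of $[0,\bar d]$ on which $S>0$ and $S<0$, respectively. There is $r_0=r_0(A,D,\bar d,K_+,K_-)$ such that, for $r\ge r_0$, every $N$ and all $\bar d\ge d_1>\dots>d_N>0$, each solution of \eqref{model} has the following properties:
\begin{enumerate}
\item[\rm(i)] If $[d_{k+1},d_k]\subset K_+$, then $\bm u^{k+1}(t)\to\bm0$;
\item[\rm(ii)] If $[d_{k+1},d_k]\subset K_-$, then $\bm u^{k}(t)\to\bm0$;
\item[\rm(iii)] If $j<k$, $d_k\in K_+$ and $d_j\in K_-$, then $\liminf_{t\to\infty}\sum_{l=j}^k|\bm u^l(t)|>0$;
\item[\rm(iv)] If $d_1\in K_+$, then $\liminf_{t\to\infty}|\bm u^1(t)|>0$; and if $d_N\in K_-$, then $\liminf_{t\to\infty}|\bm u^N(t)|>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
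Take $\delta,c$ and $\eta\le1$ from Lemma \ref{RS}, valid for both $K_+$ and $K_-$. We may decrease $\eta$ without changing $\delta$ and $c$. By Proposition \ref{total}, if $r$ is large then $|\bm m-\bm\sigma|\le\eta$ and $r/2\le U_i\le2r$ on some interval $[T,\infty)$ with $T>0$. Statements (i) and (ii) follow from Lemma \ref{RS} and Proposition \ref{elim}.

Put $d_0=\infty$ and $d_{N+1}=0$. If $d_k\in K_+$, choose $z_-\in(d_{k+1},d_k)$ within $\delta$ of $d_k$, and so close to $d_k$ that $a(z_-,T)>0$. If $d_j\in K_-$, choose $z_+\in(d_j,d_{j-1})$ within $\delta$ of $d_j$, with $a(z_+,T)<0$. Lemma \ref{sign} gives, respectively,
\begin{equation}\label{pm}
\liminf_{t\to\infty}a(z_-,t)>0,\qquad\limsup_{t\to\infty}a(z_+,t)<0 .
\end{equation}
For $k=1$ we have $a(z_-,t)\le|\bm u^1|/(d_1-z_-)$. For $j=N$ we have $-a(z_+,t)\le|\bm u^N|/(z_+-d_N)$. This proves (iv).

For (iii), note that $d_j-d_k>2\delta$, since $R$ cannot be both positive and negative at one point. Put
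$$z_1=d_k+\delta/2,\qquad z_2=d_j-\delta/2,$$
so that $z_2-z_1\ge\delta$ and $z_2\in[\delta,\bar d]$. Suppose that $\sum_{l=j}^k|\bm u^l(t_\nu)|\to0$ for some $t_\nu\to\infty$. A subsequence of the translates $\bm u(t_\nu+\cdot)$ converges to a bounded entire solution in which species $j,\dots,k$ are absent. We mark the quantities of this solution with a tilde. We have $|\tilde{\bm m}-\bm\sigma|\le\eta$ and $r/2\le\tilde U_i\le2r$ on $\R$. By the uniqueness in Lemma \ref{floq}, the translates of $\bm\psi_{z_\pm}$ converge to $\tilde{\bm\psi}_{z_\pm}$. So \eqref{pm} gives $\tilde a(z_-,t)>0>\tilde a(z_+,t)$ for all $t$.

No species present in the limit has its rate in $[z_-,z_+]$. Apply Lemmas \ref{RS} and \ref{sign} to the limit solution on $[z_-,z_1]$ and on $[z_2,z_+]$. For large $t$ we obtain $\tilde a(z_1,t)>0>\tilde a(z_2,t)$, and hence
$$\max_i\tilde F_i(z_1,t)>0>\min_i\tilde F_i(z_2,t).$$
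Moreover, in every patch,
$$\tilde F_i(z_2,t)-\tilde F_i(z_1,t)=(z_2-z_1)\sum_{l\ \rm present}\frac{\tilde u_i^l}{(d_l-z_1)(d_l-z_2)}\ge\frac{\delta r}{2\bar d^{\,2}} .$$
It follows that
\begin{equation}\label{lower}
\osc\tilde{\bm F}(z_2,t)\ge\frac{\delta r}{2\bar d^{\,2}}\qquad\text{for large }t .
\end{equation}

On the other hand, $|\tilde{\bm F}(z_2,t)|\le4r/\delta$, and \eqref{eqF} at $z=z_2$ reads
$$\partial_t\tilde{\bm F}=\Gamma(z_2)\tilde{\bm F}+[\tilde{\bm m}-\bm\sigma]\tilde{\bm F}-D\tilde{\bm m}.$$
By irreducibility and compactness, $\osc(e^{t\Gamma(z)}\bm x)\le Ce^{-\gamma t}|\bm x|$ with $C,\gamma>0$ independent of $z\in[\delta,\bar d]$. Variation of constants gives
$$\osc\tilde{\bm F}(z_2,t)\le C'(\eta r+1),$$
where $C'$ depends only on $A$, $D$, $\delta$ and $\bar d$. This contradicts \eqref{lower} if we choose first $\eta$ small and then $r_0$ large. Both choices are independent of the community.
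\end{proof}

\subsection{River networks and heterogeneous streams}

\begin{theorem}\label{river}
Suppose that \textbf{H}1 and \textbf{H}2 hold. There is $r_0=r_0(A,D,\bar d)$ such that, for $r\ge r_0$, every $N$ and all $\bar d\ge d_1>\dots>d_N>0$, species $1$ wins in \eqref{model}. In particular, this holds for the streams {\rm(a)} and {\rm(c)} with any $n\ge2$ and $q>0$.
\end{theorem}

\begin{proof}
For large $r$ species $1$ is viable. By Theorem \ref{rule}(i) and Lemma \ref{basic}(ii), it suffices to show that $S>0$ on $[0,\bar d]$. Note that $\sigma_h=-A_{hh}>0$ at a headwater $h$, $\sigma_i=0$ at a transit patch $i$, and $\sigma_o<0$ at a terminal patch $o$.

Let $z>0$ and $\bm\pi=\bm\pi_z$. The $i$-th component of $\bm\pi^T\Gamma(z)=\bm0$ is
$$-z(\bm\pi^TD)_i=(\bm\pi^TA)_i+\sigma_i\pi_i .$$
Multiplying by $\sigma_i$ and summing over $i$, we find
$$zS(z)=\sum_{h\ \rm headwater}\sigma_h\sum_{j\ne h}\pi_jA_{jh}+\sum_{o\ \rm terminal}\sigma_o^2\pi_o .$$
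Since $D$ is irreducible and links no two headwaters, some patch is not a headwater. That patch is reached from a headwater, so $A_{jh}>0$ for some headwater $h$ and some $j\ne h$. As $\bm\pi$ is positive, $S(z)>0$.

For $z=0$, the chain generated by $\Gamma(0)$ jumps against the flow. Headwaters are absorbing, and a headwater can be reached from every patch. So every stationary distribution $\bm\pi$ is supported on the headwaters, and
$$-\bm\pi^TD\bm\sigma=\sum_{h\ \rm headwater}\pi_h\sum_{j\ne h}D_{hj}(\sigma_h-\sigma_j).$$
For each $h$ there is $j\ne h$ with $D_{hj}>0$. No such $j$ is a headwater, so $\sigma_j\le0<\sigma_h$. Hence $S(0)>0$.
\end{proof}

Next let the growth rate in patch $i$ of stream (a) be $r+\rho_i$. That is, let $A=qQ+[\bm\rho]$ with $\bm\rho\in\R^n$ fixed.

\begin{corollary}\label{hetero}
For this stream and $z\ge0$, $S(z)$ has the sign of $\mathcal P\big(z/(z+q)\big)$, where
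$$\mathcal P(x)=q+\sum_{i=1}^{n-1}(\rho_{i+1}-\rho_i)x^{i-1}.$$
Consequently, the following statements hold:
\begin{enumerate}
\item[\rm(i)] If $\rho_1\le\dots\le\rho_n$, then the conclusion of Theorem \ref{river} holds;
\item[\rm(ii)] For every $p\ge1$ there are a stream with $2p+1$ patches and a community of $2p$ species with the following property. For large $r$ and each solution, there is $\epsilon>0$ such that at every sufficiently late time at least $p$ species satisfy $|\bm u^k(t)|\ge\epsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\bm\sigma=q\bm e_1-\bm\rho$. The chain generated by $\Gamma(z)$ jumps from $i$ to $i+1$ at rate $z$, and back at rate $z+q$. Its stationary distribution is $\pi_i=\pi_1x^{i-1}$ with $x=z/(z+q)$. Therefore
$$S(z)=\sum_{i=1}^{n-1}(\pi_i-\pi_{i+1})(\sigma_i-\sigma_{i+1})=\pi_1(1-x)\mathcal P(x).$$
In (i) we have $\mathcal P>0$ on $[0,1)$, and Theorem \ref{rule}(i) applies.

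For (ii), note that every real polynomial of degree at most $n-2$ equals $\mathcal P$ for some $\bm\rho$. Choose one with $2p-1$ simple zeros in $(0,1)$ and $\mathcal P(0)>0$. Place one diffusion rate in each of the $2p$ intervals of $(0,\infty)$ on which $S$ has a strict sign. In increasing order the signs are $+,-,\dots,+,-$, so Theorem \ref{rule}(iii) applies to $p$ disjoint pairs of species.
\end{proof}

\section{Competition in streams with moderate growth rates}

Proposition \ref{elim} holds for every $r$. In this section we verify its hypothesis directly in two situations. We write $\omega$ for the $\omega$-limit set of the solution under study. This set is compact, and each of its points lies on an entire solution contained in $\omega$. Hence a smooth function of the state has zero time derivative wherever it attains its maximum or minimum over $\omega$.

\subsection{Two patches}

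The first result extends to all $N$ the two-patch statement conjectured in \cite{Lou19} and proved for two species in \cite{CSSW}.

\begin{theorem}\label{two}
Let $n=2$ in case {\rm(a)} or {\rm(c)}. For all $r,q>0$, every $N$ and all $d_1>\dots>d_N>0$, species $1$ wins whenever it is viable.
\end{theorem}

\begin{proof}
Put $b=1$ in case (a) and $b=0$ in case (c). Write $\bm u^k=(x_k,y_k)$, $\bm U=(X,Y)$, and $\theta=Y-X=m_1-m_2$. The system is
$$\dot x_k=-(d_k+q)x_k+d_ky_k+m_1x_k,\qquad \dot y_k=(d_k+q)x_k-(d_k+bq)y_k+m_2y_k .$$

\emph{Step 1: $X+Y>0$ on $\omega$.} Species that are not viable tend to $\bm0$, by comparison and Lemma \ref{single}. Let $V=\sum\bm w_k^T\bm u^k$, where the sum is over the viable species and $\bm w_k$ is a positive left eigenvector of $L(d_k)$. Then $\dot V\ge(\lambda-|\bm U|)V$ for some $\lambda>0$, and $|\bm U|\le CV+o(1)$. So $\liminf V>0$.

\emph{Step 2: $\theta>0$ on $\omega$.} Let $\theta^-$ and $\theta^+$ be the minimum and maximum of $\theta$ on $\omega$, and put $\theta_0=(2-b)q$. Along an entire solution in $\omega$, each species is either identically zero or positive. For a positive species, the ratio $\xi_k=y_k/x_k$ satisfies
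$$\frac{\dot\xi_k}{\xi_k}=h_k(\xi_k)-\theta,\qquad h_k(\xi)=\theta_0+\frac{(1-\xi)\big(d_k(1+\xi)+q\big)}{\xi}.$$
The function $h_k$ is decreasing, and $\log\xi_k$ is bounded on $\R$ by Lemma \ref{floq}(ii). If $h_k(\xi_k)$ were outside $[\theta^-,\theta^+]$ at some time, then $\log\xi_k$ would be unbounded backward in time. Hence $\theta^-\le h_k(\xi_k)\le\theta^+$. We also have
\begin{equation}\label{theta}
\dot\theta=2\sum_kd_k(x_k-y_k)+2qX-bqY+m_2Y-m_1X .
\end{equation}
Let $M$ be the maximum of $m_1+m_2$ on $\omega$. We estimate it in three ways.

Suppose first that $\theta^+>\theta_0$. If $\xi_k<1$, then $2d_k(1-\xi_k)<h_k(\xi_k)-\theta_0$. So every positive species satisfies $2d_k(x_k-y_k)<(\theta^+-\theta_0)x_k$, the case $\xi_k\ge1$ being trivial. At a point where $\theta=\theta^+$, \eqref{theta} gives $0<(m_2-bq)\theta$. Thus $m_2>bq$ there, and
\begin{equation}\label{M1}
\theta^+>\theta_0\quad\Longrightarrow\quad M>\theta^++2bq .
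\end{equation}

Suppose next that $\theta^-\le0$. If $\xi_k>1$, then $2d_k(\xi_k-1)/\xi_k<\theta_0-h_k(\xi_k)$. So every positive species satisfies $2d_k(y_k-x_k)<(\theta_0-\theta^-)y_k$. At a point where $\theta=\theta^-$, \eqref{theta} gives $0>(m_1-2q)\theta$. Thus $m_1>2q$ there, and
\begin{equation}\label{M2}
\theta^-\le0\quad\Longrightarrow\quad M>|\theta^-|+4q .
\end{equation}

Finally, $m_1+m_2=2r-X-Y$. At a point where this equals $M$,
$$0=2(\dot X+\dot Y)=M(X+Y)-\theta^2-2bqY .$$
Since $|\theta|$ and $Y$ are at most $X+Y$, we get
\begin{equation}\label{M3}
M\le\max\{\theta^+,-\theta^-\}+2bq .
\end{equation}
If $\theta^-\le0$, then \eqref{M2} and \eqref{M3} force $\theta^+>|\theta^-|+(4-2b)q\ge\theta_0$. Then \eqref{M1} contradicts \eqref{M3}. Hence $\theta^->0$.

\emph{Step 3.} There is $T$ such that $\theta\ge\theta^-/2$ for $t\ge T$. For $z\in[d_N,d_1]$, the ratio $\chi=\psi_{z,2}/\psi_{z,1}$ satisfies
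$$\frac{\dot\chi}{\chi}=\theta+(z+q)\chi-\frac z\chi-(1-b)q .$$
The right side is increasing in $\chi$ and is at least $\theta$ at $\chi=1$. So there is $\epsilon>0$, independent of $z$, such that it is at least $\theta^-/4$ when $\chi\ge1-\epsilon$ and $t\ge T$. As $\chi$ is bounded, we must have $\chi<1-\epsilon$ for $t\ge T$. Therefore $R=(\psi_{z,1}-\psi_{z,2})\theta$ has a positive lower bound on $[d_N,d_1]\times[T,\infty)$. Proposition \ref{elim}(i) and Lemma \ref{basic}(ii) finish the proof.
\end{proof}

\subsection{Long streams with slow diffusion}

The threshold in Theorem \ref{river} comes from a compactness argument and may depend on $n$. When drift dominates diffusion, it can be made explicit.

\begin{theorem}\label{explicit}
Consider case {\rm(a)} with any $n\ge2$ and any $N$. If $r\ge3q$ and $d_1\le q/20$, then species $1$ wins.
\end{theorem}

\begin{proof}
Put $d=d_1$ and $U_0=0$. Since $r>q+d$, species $1$ is viable. The total density satisfies
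$$\dot U_i=(D\bm P)_i+q(U_{i-1}-U_i)+m_iU_i,\qquad \bm0\le\bm P=\sum_kd_k\bm u^k\le d\,\bm U .$$
Comparison with logistic equations gives $r-q-2d\le U_i\le r+2d$ on $\omega$. Where $U_1$ is maximal on $\omega$, we have
$$m_1\ge q-d\,\frac{U_2}{U_1}\ge q-d\,\frac{r+2d}{r-q-2d}>0.9q .$$
Where $U_i$ is minimal on $\omega$, with $i\ge2$, either $m_i\le0$, or $U_i<r$ and
$$m_i\le2d+q\Big(1-\frac{U_{i-1}}{U_i}\Big)\le2d+\frac{q(q+2d)}{r}<0.47q .$$
So there is $T$ such that, for $t\ge T$,
$$m_1\ge0.9q,\qquad-0.11q\le m_i\le\bar m:=0.47q\quad(i\ge2).$$

Let $0<z\le d$. We claim that, on $[T,\infty)$, the cone $\{\bm y\ge\bm0:\ y_i\le4^{1-i}y_1\text{ for all }i\}$ is invariant in reversed time for the adjoint system in \eqref{lin}. At a point of the cone with $y_i=4^{1-i}y_1>0$ and $i\ge2$, the logarithmic growth rate of $y_i/y_1$ in reversed time is at most
$$3.25z+q/4+m_i-m_1\quad\text{if }i<n,\qquad 4z+m_n-m_1\quad\text{if }i=n .$$
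Both numbers are negative, because $m_1-m_i\ge0.43q$. This proves the claim. By Lemma \ref{floq}(i), $\bm\psi=\bm\psi_z(t)$ lies in the cone for $t\ge T$.

It follows that $\psi_1\ge3/4$, $(D\bm\psi)_2\ge0$ and $\sum_{i\ge3}\psi_i\le\psi_1/12$. Also $(D\bm\psi)_i\ge-2\psi_i$. As $D$ is symmetric with zero row sums, \eqref{Rm} gives
$$R=(m_1-\bar m)(\psi_1-\psi_2)+\sum_{i\ge2}(\bar m-m_i)(D\bm\psi)_i\ge q\psi_1\Big(0.43\cdot\frac34-\frac{0.58}{6}\Big)\ge\frac q{10}.$$
Apply Proposition \ref{elim}(i) and Lemma \ref{basic}(ii).
\end{proof}

\section{Discussions}

For large $r$, selection on the diffusion rate acts on a time scale of order $r$, while movement acts on a time scale of order one. A community far from equilibrium could in principle sustain fluctuations that overwhelm such weak selection. Lemma \ref{liou} excludes them for any number of species. Equation \eqref{eqa} then shows that selection can be read off separately in each interval between consecutive rates. This is why the thresholds in Section 4 do not depend on the number or spacing of the rates.

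Three questions remain open.
\begin{enumerate}
\item We conjecture that in cases (a) and (c) the fastest diffuser wins whenever it is viable, for all $n$, $N$, $q$ and $r$. We have proved this for $n=2$, for large $r$, and in the range of Theorem \ref{explicit}. By Proposition \ref{elim}, it would be enough to show that $R$ is eventually bounded below by a positive constant on $[d_N,d_1]$.
\item In case (b), the threshold in Corollary \ref{ocean} depends on the lower bound $\underline d$. The result is therefore compatible with the intermediate convergence stable rate suggested in \cite{CSSW}. It does not describe communities whose rates tend to zero as $r\to\infty$.
\item Identity \eqref{eqF} has an analogue for reaction-diffusion-advection systems. In that setting $\bm m$ develops a boundary layer as $r\to\infty$ and the bound in Lemma \ref{basic}(i) fails, so Proposition \ref{total} would need a different proof.
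\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bir} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem{Bo} D.~Bothe. Global strong solutions for the affine Darken class of Maxwell--Stefan diffusion systems. arXiv:2610.00166.

\bibitem{CL} R.~S. Cantrell and K.-Y. Lam. On the evolution of slow dispersal in multispecies communities. \emph{SIAM J. Math. Anal.}, 53:4933--4964, 2021.

\bibitem{CLW1} S.~Chen, J.~Liu, and Y.~Wu. Invasion analysis of a two-species Lotka--Volterra competition model in an advective patchy environment. \emph{Stud. Appl. Math.}, 149:762--797, 2022.

\bibitem{CLW2} S.~Chen, J.~Liu, and Y.~Wu. On the impact of spatial heterogeneity and drift rate in a three-patch two-species Lotka--Volterra competition model over a stream. arXiv:2301.06640.

\bibitem{CSSW} S.~Chen, J.~Shi, Z.~Shuai, and Y.~Wu. Evolution of dispersal in advective patchy environments. arXiv:2212.01522.

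\bibitem{Cos} C.~Cosner. Variability, vagueness and comparison methods for ecological models. \emph{Bull. Math. Biol.}, 58:207--246, 1996.

\bibitem{DHMP} J.~Dockery, V.~Hutson, K.~Mischaikow, and M.~Pernarowski. The evolution of slow dispersal rates: a reaction diffusion model. \emph{J. Math. Biol.}, 37:61--83, 1998.

\bibitem{Has} A.~Hastings. Can spatial variation alone lead to selection for dispersal? \emph{Theoret. Population Biol.}, 24:244--251, 1983.

\bibitem{HZ} M.~He and P.~Zhou. On a class of competition-diffusion-advection systems: multiple species. arXiv:2611.40396.

\bibitem{HK} F.~Helfferich and G.~Klein. \emph{Multicomponent Chromatography: Theory of Interference}. Marcel Dekker, New York, 1970.

\bibitem{JLL} H.~Jiang, K.-Y. Lam, and Y.~Lou. Are two-patch models sufficient? The evolution of dispersal and topology of river network modules. \emph{Bull. Math. Biol.}, 82:131, 2020.

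\bibitem{LL24} K.-Y. Lam and Y.~Lou. The principal Floquet bundle and the dynamics of fast diffusing communities. \emph{Trans. Amer. Math. Soc.}, 377:1--29, 2024.

\bibitem{LS} M.~Y. Li and Z.~Shuai. Global-stability problem for coupled systems of differential equations on networks. \emph{J. Differential Equations}, 248:1--20, 2010.

\bibitem{LX} X.~Liang and L.~Xu. Slow-disperser selection: sufficiently fast competitors or weak spatial heterogeneity. arXiv:2612.44556.

\bibitem{Lou19} Y.~Lou. Ideal free distribution in two patches. \emph{J. Nonlinear Model. Anal.}, 2:151--167, 2019.

\bibitem{LL14} Y.~Lou and F.~Lutscher. Evolution of dispersal in open advective environments. \emph{J. Math. Biol.}, 69:1319--1342, 2014.

\bibitem{LZ15} Y.~Lou and P.~Zhou. Evolution of dispersal in advective homogeneous environment: the effect of boundary conditions. \emph{J. Differential Equations}, 259:141--171, 2015.

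\bibitem{LT} Z.~Y. Lu and Y.~Takeuchi. Global asymptotic behavior in single-species discrete diffusion systems. \emph{J. Math. Biol.}, 32:67--77, 1993.

\bibitem{QW} Y.~Qi and Y.~Wang. A proof of the slow-dispersal conjecture for three competing species. arXiv:2612.21406.

\bibitem{Rue} D.~Ruelle. Analyticity properties of the characteristic exponents of random matrix products. \emph{Adv. Math.}, 32:68--80, 1979.

\bibitem{SZ} G.~M. Sch\"utz and A.~Zahra. Hydrodynamics and boundary-induced phase transitions in the $n$-species particle-exchange process. arXiv:2605.07615.

\bibitem{TP} Selection of the slowest disperser in a two-patch community. Preprint, arXiv:2612.42969.

\bibitem{SG} D.~C. Speirs and W.~S.~C. Gurney. Population persistence in rivers and estuaries. \emph{Ecology}, 82:1219--1237, 2001.

\bibitem{VL} O.~Vasilyeva and F.~Lutscher. Competition of three species in an advective environment. \emph{Nonlinear Anal. Real World Appl.}, 13:1730--1748, 2012.

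\bibitem{YL} A.~Yan and K.-Y. Lam. Selection for slow dispersal in multispecies competition: a computer-assisted proof. arXiv:2612.35788.

\end{thebibliography}
\end{document}
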